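\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}
\newcommand{\para}[1]{\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm. #1.}\ }

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\angles}[1]{\langle #1\rangle}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Prin}{Prin}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\AJ}{AJ}

\title[Short proofs of the Baker--Rabinoff theorems]{Lifting tropical meromorphic functions by a minimum principle, and the skeleton of the Jacobian by compactness}
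\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a curve of genus $g$ over a complete, algebraically closed non-Archimedean field, and let $\Gamma$ be a skeleton of $X$. Baker and Rabinoff proved that every principal divisor on $\Gamma$ which is rational over the value group lifts to a principal divisor on $X$, with at most $g$ additional zeros and $g$ additional poles. We give a short proof in which no Jacobian appears: Riemann--Roch produces a candidate function, and a minimum principle on $\Gamma$ shows that it is a lift. We also give a short, independent proof of their theorem that the skeleton of the Jacobian of $X$ is the tropical Jacobian of $\Gamma$, compatibly with polarizations and Abel--Jacobi maps. There a compactness argument replaces the Bosch--L\"utkebohmert description of the uniformization of a Jacobian.
\end{abstract}

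\maketitle

We fix an algebraically closed field $K$, complete for a nontrivial non-Archimedean valuation $\val=-\log|\cdot|$. We write $R$, $k$ and $\Lambda$ for the valuation ring, the residue field and the value group. Thus $k$ is algebraically closed and $\Lambda$ is divisible. Curves over $K$ or $k$ are smooth, projective and connected.

\section{Introduction}\label{sec:intro}

Let $X$ be a $K$-curve of genus $g$. A semistable $R$-model $\fX$ of $X$ determines a \emph{skeleton} $\Gamma$, which is a finite metric graph inside the Berkovich space $X^\an$, and a deformation retraction $\tau:X^\an\to\Gamma$. The image of $X(K)$ is the set $\Gamma(\Lambda)$ of points whose distances to the vertices lie in $\Lambda$. We write $\tau_*$ for the induced map on divisors.

A \emph{tropical meromorphic function} is a continuous, piecewise affine function $F:\Gamma\to\R$ with integer slopes. It is \emph{$\Lambda$-rational} if it breaks only at points of $\Gamma(\Lambda)$ and maps $\Gamma(\Lambda)$ into $\Lambda$. Let $T_x$ be the finite set of directions in $\Gamma$ at a point $x$, and let $d_\nu F$ be the outgoing slope of $F$ in the direction $\nu\in T_x$. We put
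\[ \div(F)=-\sum_{x\in\Gamma}\Big(\sum_{\nu\in T_x}d_\nu F\Big)(x). \]
The divisors of the $\Lambda$-rational functions form a group $\Prin_\Lambda(\Gamma)$. (Our sign is opposite to the one in \cite{BR}, which does not change this group.) By the slope formula, recalled in \S\ref{sec:curves}, $\tau_*$ maps the group $\Prin(X)$ of principal divisors into $\Prin_\Lambda(\Gamma)$.

The purpose of this paper is to give simpler proofs of the two main theorems of Baker and Rabinoff \cite{BR}. The first is a lifting theorem.

\begin{thm}[{\cite[Theorem~1.1]{BR}}]\label{thm:lift}
The map $\tau_*:\Prin(X)\to\Prin_\Lambda(\Gamma)$ is onto. Moreover, let $\bar D_1,\bar D_2$ be effective divisors of degree $n$ supported on $\Gamma(\Lambda)$, with $\bar D_1-\bar D_2\in\Prin_\Lambda(\Gamma)$. Then $X$ carries linearly equivalent effective divisors $D_1,D_2$ of degree $n+g$ such that $\tau_*(D_1-D_2)=\bar D_1-\bar D_2$.
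\end{thm}

\begin{cor}[{\cite[Corollary~1.2]{BR}}]\label{cor:lift}
The restrictions to $\Gamma$ of the functions $-\log|f|$, for $f\in K(X)^\times$, are exactly the $\Lambda$-rational tropical meromorphic functions.
\end{cor}

The second theorem compares two principally polarized real tori. One is the tropical Jacobian $\Jac(\Gamma)$. The other is the skeleton $\Sigma$ of the Jacobian $J$ of $X$, which comes with a retraction $\bar\tau:J^\an\to\Sigma$. They are defined in (\ref{par:tropjac}) and (\ref{par:unif}). Let $P\in X(K)$ and $p=\tau(P)$, and let $\alpha_P:X\to J$ and $\alpha_p:\Gamma\to\Jac(\Gamma)$ be the Abel--Jacobi maps with these base points.

\begin{thm}[{\cite[Theorem~1.3]{BR}}]\label{thm:jac}
There is a canonical isomorphism $\phi:\Sigma\to\Jac(\Gamma)$ of principally polarized tropical abelian varieties, and for every $P$ the following diagram commutes:
\[\xymatrix{
X^\an \ar[r]^{\alpha_P}\ar[d]_\tau & J^\an \ar[d]^{\phi\circ\bar\tau}\\
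\Gamma \ar[r]_-{\alpha_p} & \Jac(\Gamma).
}\]
\end{thm}

We prove Theorem~\ref{thm:lift} and Corollary~\ref{cor:lift} in \S\ref{sec:lift}, and Theorem~\ref{thm:jac} in \S\S\ref{sec:classes}--\ref{sec:jac}. Neither proof uses the other.

\section{Earlier work; strategy of proof}\label{sec:strategy}

\para{The original proofs}
Baker and Rabinoff start from the construction by Bosch and L\"utkebohmert \cite{BL84} of the uniformization of $J$ in terms of $X$. They take from it two facts: the character lattice of the torus is $H_1(\Gamma,\Z)$, and the points of the formal subgroup $J_0\subset J^\an$ are represented by divisors that retract to zero \cite[Theorem~5.1(c)]{BL84}. Combining these with the duality theory of \cite{BL91}, they obtain Theorem~\ref{thm:jac}. They then deduce the surjectivity in Theorem~\ref{thm:lift} by the snake lemma. For the bound $n+g$ they also use the generalized Jacobian of the special fiber and the Homotopy Theorem \cite[Theorem~3.5]{BL84}.

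Jell \cite[Theorem~C]{Jell} refined the lifting theorem for Mumford curves, building on the proof in \cite{BR}. For Mumford curves the comparison of polarizations goes back to van der Put \cite[Theorem~6.4]{vdP}, and Viviani \cite[Theorem~A]{Viv} proved a result close to Theorem~\ref{thm:jac}. We know of no earlier proof of Theorem~\ref{thm:lift} that avoids the uniformization of $J$.

\para{Strategy for the lifting theorem}
Given $F$, lift $\div(F)$ to any divisor $D$ on $X$. For an effective divisor $Z$ of degree $g$, Riemann--Roch gives a function $f$ with $\div(f)\geq D-Z$. We choose $Z$ so that the set where $-\log|f|-F$ is minimal is forced to be all of $\Gamma$. The only inputs are Riemann--Roch, the genus formula and the slope formula.

Several ingredients are borrowed. We place the points of $Z$ as in \cite{BL84} and \cite[\S7]{BR}, and the genericity condition on them also appears in \cite[\S7]{BR}. Examining the set where a function is extremal is the standard way to prove uniqueness of reduced and break divisors \cite{MZ,AB}. In the language of Amini and Baker \cite{AB}, our argument is a rigidity statement on the metrized complex of $X$; rigid divisors on metrized complexes were used for other purposes by Len \cite{Len}. What we add is the observation that this rigidity and Riemann--Roch on $X$ already give the whole theorem.

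\para{Strategy for the comparison theorem}
Retraction of divisors gives a homomorphism $\rho:J(K)\to\Jac(\Gamma)$. It extends continuously to $J^\an$ because $J^\an$ is a quotient of $(X^g)^\an$. Its lift to universal covers then kills $J_0(K)$, because $J_0$ is compact and a real vector space has no nonzero bounded subgroup. This takes the place of \cite[Theorem~5.1(c)]{BL84}.

It remains to compute $\rho$ on the torus and to pass to homology. For these two steps we follow the ideas of \cite[\S\S4--6]{BR}, in a shortened form and with full proofs. From uniformization theory we use only the general statements about abelian varieties that define $\Sigma$ and its polarization. The identification of the character lattice with $H_1(\Gamma,\Z)$ is a conclusion of the argument.

\section{Skeleta, residue curves, and the slope formula}\label{sec:curves}

We collect the standard facts about $X^\an$ that we need; see \cite[Chapter~4]{Ber} and \cite{BPR}.

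\para{Residue curves}
For $x\in\Gamma(\Lambda)$, the residue field of the valued field $\mathcal H(x)$ is the function field of a $k$-curve $C_x$. Its genus $g_x$ is zero unless $x$ is a vertex. If $b$ is the first Betti number of $\Gamma$, then computing the arithmetic genus of the special fiber of $\fX$ gives the \emph{genus formula}
\begin{equation}\label{eq:genus}
g=b+\sum_x g_x .
\end{equation}

The points of $C_x(k)$ are the tangent directions of $X^\an$ at $x$, so $T_x$ is a finite subset of $C_x(k)$. The other directions correspond to the components of $\tau^{-1}(x)\setminus\{x\}$, which are open discs. Sending a point to its disc gives a surjection
\[ X(K)\cap\tau^{-1}(x)\longrightarrow C_x(k)\setminus T_x. \]
For $D\in\Div(X)$, let $D_x\in\Div(C_x)$ be the image of the part of $D$ lying in $\tau^{-1}(x)$. Its degree is the coefficient of $x$ in $\tau_*D$, and it is effective if $D$ is.

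\para{The slope formula}\label{par:slope}
Let $f\in K(X)^\times$. Then $F=-\log|f|\,\big|_\Gamma$ is a $\Lambda$-rational tropical meromorphic function. For $x\in\Gamma(\Lambda)$, scale $f$ to have absolute value $1$ at $x$ and let $f_x\in k(C_x)^\times$ be its reduction. Then
\begin{equation}\label{eq:slope}
\div(f_x)=\div(f)_x+\sum_{\nu\in T_x}d_\nu F\cdot(\nu).
\end{equation}
Indeed, by \cite[Theorem~5.15]{BPR} the order of $f_x$ at any $\nu\in C_x(k)$ is the slope of $-\log|f|$ in the direction $\nu$. If $\nu$ points into an open disc, the Newton polygon shows that this slope is the number of zeros minus the number of poles in the disc.

Taking degrees in \eqref{eq:slope} gives
\begin{equation}\label{eq:PL}
\tau_*\div(f)=\div(F).
\end{equation}
In \S\ref{sec:classes} we use the local form of this identity \cite[Proposition~3.3.15]{Thu}: if $U\subset\Gamma$ is open and connected and $f$ is a nonzero meromorphic function on the analytic space $\tau^{-1}(U)$, then $F=-\log|f|$ is piecewise affine with integer slopes on $U$, and \eqref{eq:PL} holds on $U$.

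\section{Lifting principal divisors}\label{sec:lift}

\para{The location of the extra zeros and poles}
Fix a spanning tree of $\Gamma$, and let $\epsilon_1,\dots,\epsilon_b\in\Gamma(\Lambda)$ be the midpoints of the remaining edges. The set
\[ U=\Gamma\setminus\{\epsilon_1,\dots,\epsilon_b\} \]
is connected and dense in $\Gamma$. By \eqref{eq:genus}, the divisor
\[ \bar Z=\sum_{i=1}^b(\epsilon_i)+\sum_x g_x\,(x) \]
has degree $g$. We prove Theorem~\ref{thm:lift} in the following form.

\begin{thm}\label{thm:precise}
Let $F$ be a $\Lambda$-rational tropical meromorphic function on $\Gamma$, and let $D$ be any divisor on $X$ with $\tau_*D=\div(F)$. There are effective divisors $Z,Z'$ on $X$ with $\tau_*Z=\tau_*Z'=\bar Z$, and a function $f\in K(X)^\times$, such that
\[ \div(f)=D+Z'-Z \qquad\text{and}\qquad -\log|f|\,\big|_\Gamma=F. \]
\end{thm}

\begin{proof}
For $x\in\Gamma(\Lambda)$, define a divisor on $C_x$ by
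\[ A_x=D_x+\sum_{\nu\in T_x}d_\nu F\cdot(\nu). \]
It has degree zero because $\tau_*D=\div(F)$. Choose an effective divisor $Z$ on $X$ with $\tau_*Z=\bar Z$ and
\begin{equation}\label{eq:generic}
h^0\big(C_x,\;Z_x-A_x-(\nu)\big)=0
\qquad\text{for all } x\in U\cap\Gamma(\Lambda),\ \nu\in T_x.
\end{equation}
This is possible. Where $g_x=0$ the condition is automatic, since the divisor has degree $-1$. At each of the finitely many points with $g_x>0$, Lemma~\ref{lem:generic} below provides a suitable $Z_x$, and we lift its points to $X(K)$. Over each $\epsilon_i$ we take any $K$-point.

Since $Z-D$ has degree $g$, Riemann--Roch gives $f\in K(X)^\times$ and an effective divisor $Z'$ with $\div(f)=D+Z'-Z$. Put $G=-\log|f|\,\big|_\Gamma-F$. By \eqref{eq:slope}, for every $x\in\Gamma(\Lambda)$ we have a linear equivalence
\begin{equation}\label{eq:key}
Z_x-A_x\;\sim\;Z'_x+\sum_{\nu\in T_x}d_\nu G\cdot(\nu)\qquad\text{on } C_x.
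\end{equation}

Let $S\subset\Gamma$ be the nonempty closed set where $G$ attains its minimum. At a point of $S$, all outgoing slopes of $G$ are nonnegative integers.

\emph{The set $S$ meets $U$.} Suppose that $\epsilon_i\in S$. At $x=\epsilon_i$ the left side of \eqref{eq:key} has degree $1$, so the two outgoing slopes of $G$ have sum at most $1$. One of them is therefore zero, and $S$ contains a segment.

\emph{The set $S\cap U$ is open.} Otherwise there are $x\in S\cap U$ and $\nu\in T_x$ with $d_\nu G\geq1$. Such an $x$ is a vertex or a break point of $G$, so it lies in $\Gamma(\Lambda)$. The right side of \eqref{eq:key} remains effective after subtracting $(\nu)$, which contradicts \eqref{eq:generic}.

As $U$ is connected and dense, $S=\Gamma$. So $G$ is a constant. This constant lies in $\Lambda$, and we scale $f$ to make it zero. Finally, taking degrees in \eqref{eq:key} gives $\tau_*Z'=\tau_*Z$.
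\end{proof}

It remains to supply the divisors $Z_x$.

\begin{lem}\label{lem:generic}
Let $C$ be a $k$-curve of genus $r$, let $A$ be a divisor of degree zero on $C$, and let $T\subset C(k)$ be finite. There is an effective divisor $W$ of degree $r$, supported outside $T$, with $h^0(W-A-(\nu))=0$ for all $\nu\in T$.
\end{lem}

\begin{proof}
Let $K_C$ be a canonical divisor. By Riemann--Roch, $h^0(K_C+A+(\nu))=r$ for each $\nu\in T$. If a divisor has $h^0>0$, then subtracting any point outside its finite base locus lowers $h^0$ by one. Choosing $r$ points outside $T$ one after another, we obtain $W$ with $h^0(K_C+A+(\nu)-W)=0$ for all $\nu\in T$. Since $W-A-(\nu)$ has degree $r-1$, Riemann--Roch gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift} and Corollary~\ref{cor:lift}]
Write $\bar D_1-\bar D_2=\div(F)$ with $F$ $\Lambda$-rational. Lift $\bar D_i$ point by point to an effective divisor $D_i'$ of degree $n$, and apply Theorem~\ref{thm:precise} to $D=D_1'-D_2'$. The divisors $D_1=D_1'+Z'$ and $D_2=D_2'+Z$ have the required properties. Every element of $\Prin_\Lambda(\Gamma)$ has degree zero and so can be written as $\bar D_1-\bar D_2$; hence $\tau_*$ is onto. Theorem~\ref{thm:precise} also shows that every $\Lambda$-rational $F$ has the form $-\log|f|\,\big|_\Gamma$, and the converse is part of (\ref{par:slope}).
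\end{proof}

\begin{rem}
If all $g_x$ vanish, then \eqref{eq:generic} is automatic and any effective lift $Z$ of $\bar Z$ will do; this is the setting of \cite[Theorem~C]{Jell}. In general $Z$ must depend on $D$. For example, let $X$ be an elliptic curve with good reduction, and let $\Gamma$ be a segment containing the point $\zeta$ of genus one. Given $Z=(Q)$ with $\tau(Q)=\zeta$, take $D=(Q)-(Q')$ with $\tau(Q')\neq\zeta$. Then $\tau_*D$ is principal, but the only effective divisor equivalent to $Z-D$ is $(Q')$.
\end{rem}

\section{Retraction of divisor classes to the tropical Jacobian}\label{sec:classes}

We now turn to Theorem~\ref{thm:jac}, which is trivial for $g=0$; so assume $g\geq1$. We use the following basic properties of analytification \cite[Chapters~2--3]{Ber}. It preserves connectedness and surjectivity, the resulting spaces are locally path connected, and the $K$-points are dense. The analytification of a projective variety is compact Hausdorff and satisfies GAGA.

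\para{The Jacobian of $\Gamma$}\label{par:tropjac}
We recall the construction of \cite{MZ}. Let $H=H_1(\Gamma,\Z)$, identified with $H_1(X^\an,\Z)$ through $\tau$, and let $V=\Hom(H,\R)$. For integral $1$-chains on a subdivision of $\Gamma$ with edge lengths $\ell(e)$, the \emph{edge length pairing} is
\[ \Big\langle\sum m_e\,e,\ \sum n_e\,e\Big\rangle=\sum m_e\,n_e\,\ell(e). \]
It is positive definite and unchanged by further subdivision. A chain $c$ defines an element $\mu(c)=\angles{c,\cdot}$ of $V$, and $\mu$ embeds $H$ as a lattice in $V$. The \emph{tropical Jacobian} is $\Jac(\Gamma)=V/\mu(H)$, polarized by the edge length pairing on $H$.

Every divisor of degree zero on $\Gamma$ is the boundary $\partial c$ of an integral chain, unique modulo $H$. We put $\AJ(\partial c)=\mu(c)\bmod\mu(H)$. The tropical Abel--Jacobi map is the continuous map $\alpha_p(x)=\AJ((x)-(p))$. The image of a loop $\gamma$ based at $p$ lifts to a path in $V$ from $0$ to $\mu(\gamma)$. Hence
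\begin{equation}\label{eq:alphap}
(\alpha_p)_*=\mu:\ H\longrightarrow H_1(\Jac(\Gamma),\Z)=\mu(H).
\end{equation}

\para{Line bundles attached to characters}
Let $Y$ be $X^\an$ or $J^\an$, and let $\chi:H_1(Y,\Z)\to K^\times$ be a homomorphism. We write $L_\chi$ for the line bundle on $Y$ whose sections are the analytic functions $w$ on the topological universal cover with $w(\gamma z)=\chi(\gamma)w(z)$ for all deck transformations $\gamma$. Pulling back $L_\chi$ along a morphism amounts to composing $\chi$ with the induced map on homology.

\begin{lem}\label{lem:flat}
Let $\chi:H\to K^\times$ be a homomorphism and let $D\in\Div^0(X)$ satisfy $\cO(D)\cong L_\chi$. Then $\AJ(\tau_*D)=\val\circ\chi\bmod\mu(H)$. In particular, $\AJ(\tau_*D)=0$ if $D$ is principal.
\end{lem}

\begin{proof}
View a meromorphic section of $L_\chi$ with divisor $D$ as a meromorphic function $w$ on the universal cover of $X^\an$. On the preimage of $\Gamma$, the function $F=-\log|w|$ satisfies $F(\gamma z)=F(z)+\val\chi(\gamma)$, so its slopes descend to $\Gamma$. Subdivide $\Gamma$ so that the slope along each oriented edge $e$ is a constant $m_e$, and put $c=\sum m_e\,e$. Then $\partial c=\tau_*D$ by the local form of \eqref{eq:PL}. For a loop $\gamma$, the number $\angles{c,\gamma}$ is the increase of $F$ along a lift of $\gamma$, which is $\val\chi(\gamma)$.
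\end{proof}

\begin{prop}\label{prop:rho}
There is a unique continuous map $\rho:J^\an\to\Jac(\Gamma)$ with $\rho([D])=\AJ(\tau_*D)$ for all $D\in\Div^0(X)$. It is a homomorphism on $J(K)$, and $\rho\circ\alpha_P=\alpha_p\circ\tau$.
\end{prop}

\begin{proof}
The morphism $s:X^g\to J$ given by $(Q_i)\mapsto\sum\alpha_P(Q_i)$ is surjective by Riemann--Roch. So $s:(X^g)^\an\to J^\an$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. Consider the continuous map
\[ \sigma:(X^g)^\an\to\Jac(\Gamma),\qquad \sigma(y)=\sum_{i=1}^g\alpha_p\big(\tau(\mathrm{pr}_i(y))\big). \]

Suppose that $s(y)=s(y')$. Embed $\mathcal H(y)$ and $\mathcal H(y')$, over $\mathcal H(s(y))$, into a complete algebraically closed valued field $K'$. This gives points $(Q_i)$ and $(Q_i')$ of $X^g(K')$, lying over $y$ and $y'$, with the same image in $J(K')$. Thus $\sum_i\big((Q_i)-(Q_i')\big)$ is principal on $X_{K'}$. The skeleton defined by the base change of $\fX$ projects isometrically onto $\Gamma$, compatibly with the retractions. So Lemma~\ref{lem:flat}, applied over $K'$, gives $\sigma(y)=\sigma(y')$.

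It follows that $\sigma=\rho\circ s$ with $\rho$ continuous. Any $D\in\Div^0(X)$ is equivalent to some $\sum_{i=1}^g\big((Q_i)-(P)\big)$, so $\rho([D])=\AJ(\tau_*D)$ by Lemma~\ref{lem:flat}. The other assertions follow from this formula and the density of $K$-points.
\end{proof}

\section{Comparison with the skeleton of the Jacobian}\label{sec:jac}

\para{The skeleton and its polarization}\label{par:unif}
The statements in this paragraph hold for any abelian variety $J$ over $K$ with a principal polarization given by a divisor $\Theta$. They are due to Raynaud and Bosch--L\"utkebohmert; see \cite[\S1, Proposition~5.2, Theorems~6.7 and~6.13]{BL91}, or \cite[\S3]{FRSS} for an account in Berkovich's language.

The universal cover $\pi:E^\an\to J^\an$ is a homomorphism of analytic groups, with kernel $M'=H_1(J^\an,\Z)\subset E(K)$. The algebraic group $E$, which we write additively, is an extension
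\[ 0\longrightarrow\T\longrightarrow E\overset{q}{\longrightarrow}B\longrightarrow0 \]
of an abelian variety with good reduction by a torus. Let $M$ be the character lattice of $\T$, so that $\T(K)=\Hom(M,K^\times)$, and let $N_\R=\Hom(M,\R)$.
\begin{enumerate}
\item[(a)] There is a continuous surjective homomorphism $\trop:E^\an\to N_\R$ with $\trop(t)=\val\circ t$ for $t\in\T(K)$. It maps $M'$ isomorphically onto a lattice of full rank. The subgroup $J_0=\trop^{-1}(0)$ is compact, and $E(K)=\T(K)+J_0(K)$.
\item[(b)] There are a line bundle $L$ on $B$, an isomorphism $\lambda:M'\to M$, and a section $\theta$ of $q^*L$ on $E^\an$ with divisor $\pi^*\Theta$, such that
\[ \theta(z)=j_m(z)\,\theta(z+m)\qquad(m\in M'). \]
The factor of automorphy $j_m(z):L_{q(z+m)}\to L_{q(z)}$ is an isomorphism, and $j_m(z+t)=t(\lambda m)\,j_m(z)$ for $t\in\T(K)$. (In \cite{FRSS} this factor is written $c(m)\otimes e_{\lambda(m)}$.)
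\end{enumerate}

The \emph{skeleton} of $J$ is $\Sigma=N_\R/\trop(M')$, and the retraction $\bar\tau:J^\an\to\Sigma$ is induced by $\trop$; see \cite[\S6.5]{Ber}. The principal polarization of $\Sigma$ is the positive definite symmetric pairing
\[ \angles{u,v}_\an=\trop(\lambda^{-1}u)(v)\qquad(u,v\in M). \]
An isomorphism $\Sigma\to\Jac(\Gamma)$ of principally polarized tropical abelian varieties is, by definition, the map of tori dual to an isomorphism $H\to M$ which carries $\angles{\cdot,\cdot}$ to $\angles{\cdot,\cdot}_\an$.

\para{The case of a Jacobian}
Now let $J$ be the Jacobian of $X$ and let $\Theta$ be a theta divisor. Write $\Theta_y$ for its translate by $y\in J(K)$. We use the classical autoduality of $J$ \cite[Lemma~6.9]{Mil}:
\begin{equation}\label{eq:autodual}
\big[\alpha_P^*\,\cO(\Theta_y-\Theta)\big]=y\qquad\text{in } J(K).
\end{equation}
Put
\[ a=(\alpha_P)_*:H\to M' \qquad\text{and}\qquad \psi=\lambda\circ a:H\to M, \]
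and let $\psi^*:N_\R\to V$ be the dual of $\psi$. The next two lemmas treat the two summands of $E(K)=\T(K)+J_0(K)$.

\begin{lem}\label{lem:torus}
For $t\in\T(K)$, the point $\pi(t)\in J(K)$ is the class of $L_{t\circ\psi}$.
\end{lem}

\begin{proof}
Since $q(z-t)=q(z)$, the quotient $w(z)=\theta(z-t)/\theta(z)$ is a meromorphic function on $E^\an$. By (\ref{par:unif})(b) it satisfies $w(z+m)=t(\lambda m)\,w(z)$. So $w$ is a meromorphic section of $L_{t\circ\lambda}$ with divisor $\Theta_{\pi(t)}-\Theta$, and $L_{t\circ\lambda}\cong\cO(\Theta_{\pi(t)}-\Theta)$. Pull this isomorphism back along $\alpha_P$ and apply \eqref{eq:autodual}.
\end{proof}

\begin{lem}\label{lem:compact}
The map $\rho\circ\pi$ vanishes on $J_0(K)$.
\end{lem}

\begin{proof}
Let $\tilde\rho:E^\an\to V$ be the continuous lift of $\rho$ to universal covers with $\tilde\rho(0)=0$. For $y\in E(K)$, the continuous function
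\[ z\longmapsto\tilde\rho(z+y)-\tilde\rho(z)-\tilde\rho(y) \]
on the connected space $E^\an$ maps the dense subset $E(K)$ into the lattice $\mu(H)$. It is therefore constant, and it vanishes at $z=0$. Thus $\tilde\rho$ is a homomorphism on $E(K)$. The subgroup $\tilde\rho(J_0(K))$ of $V$ is bounded because $J_0$ is compact, so it is zero.
\end{proof}

\begin{thm*}[Theorem~\ref{thm:jac}, precise form]
The map $\psi:H\to M$ is an isomorphism carrying the edge length pairing to $\angles{\cdot,\cdot}_\an$. The induced isomorphism $\phi:\Sigma\to\Jac(\Gamma)$ satisfies $\phi\circ\bar\tau=\rho$. In particular $\phi$ is independent of $P$, and $\phi\circ\bar\tau\circ\alpha_P=\alpha_p\circ\tau$.
\end{thm*}

\begin{proof}
We first show that
\begin{equation}\label{eq:main}\tag{$*$}
\rho(\pi(z))=\psi^*(\trop(z))\bmod\mu(H)\qquad\text{for all } z\in E^\an.
\end{equation}
This holds on $\T(K)$ by Lemmas~\ref{lem:torus} and~\ref{lem:flat}, and on $J_0(K)$ by Lemma~\ref{lem:compact}. It follows on $E(K)$ by additivity and on $E^\an$ by continuity.

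By \eqref{eq:main}, $\psi^*\circ\trop$ is the lift of $\rho$ to universal covers. Its restriction to $M'$ is therefore the map $\rho_*:M'\to\mu(H)$ on first homology. Applying $H_1$ to the identity $\rho\circ\alpha_P=\alpha_p\circ\tau$ and using \eqref{eq:alphap}, we get $\rho_*\circ a=\mu$. Explicitly,
\begin{equation}\label{eq:pairing}\tag{$**$}
\trop(a\gamma)(\psi\gamma')=\angles{\gamma,\gamma'}\qquad(\gamma,\gamma'\in H).
\end{equation}

In particular $\mu^{-1}\circ\rho_*$ is a left inverse of $a$, so $a$ embeds $H$ as a direct summand of the lattice $M'$. Suppose that $a(H)\neq M'$. Then some nontrivial homomorphism $\chi:M'\to R^\times$ is trivial on $a(H)$. The point $t=\chi\circ\lambda^{-1}\in\T(K)$ is not the identity, and $\trop(t)=0$. By Lemma~\ref{lem:torus} we have $\pi(t)=0$, that is, $t\in M'$. This contradicts the injectivity of $\trop$ on $M'$.

Hence $a$ and $\psi$ are isomorphisms, and \eqref{eq:pairing} reads $\angles{\psi\gamma,\psi\gamma'}_\an=\angles{\gamma,\gamma'}$. So $\psi^*$ maps $\trop(M')$ onto $\mu(H)$ and induces an isomorphism $\phi:\Sigma\to\Jac(\Gamma)$ of principally polarized tropical abelian varieties. By \eqref{eq:main} we have $\phi\circ\bar\tau=\rho$. Since $\bar\tau$ is onto, this equation determines $\phi$, and the last two assertions follow from Proposition~\ref{prop:rho}.
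\end{proof}

\begin{rem}
The comparison of polarized tori is also stated in \cite{BR} for curves with a split semistable model over a complete field that need not be algebraically closed. The graph $\Gamma$, the lattices $M$ and $M'$, and the two pairings do not change on passing to the completed algebraic closure, so that case follows from the one above.
\end{rem}

\end{document}
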